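\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Rigidification of holomorphic germs by a Newton--Puiseux algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Favre--Jonsson and Ruggiero that every dominant holomorphic germ $f:(\C^2,0)\to(\C^2,0)$ lifts to a rigid germ at some infinitely near point. The point is found by an algorithm of Newton--Puiseux type, in which each exponent is selected by the intermediate value theorem. The valuative tree is not used. Apart from basic local algebra, the proof relies only on the embedded resolution of plane curves and on the solvability of Pell's equation.
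\end{abstract}

\section*{Introduction}

The purpose of this paper is to prove, from first principles, that a holomorphic self-map of $(\C^2,0)$ can be made rigid by blowing up points. We begin with the definitions, in the form used in \cite{Rug}.

\begin{definition}
A holomorphic germ $f:(\C^2,0)\to(\C^2,0)$ is \textbf{dominant} if $Jf=\det df$ does not vanish identically. Put $\cC(f)=\{Jf=0\}$ and $\cC^\infty(f)=\bigcup_{n\ge0}f^{-n}\cC(f)$. A dominant germ is \textbf{rigid} if $\cC^\infty(f)$ is empty or has normal crossings, and $f$ maps $\cC^\infty(f)$ into itself.
\end{definition}

\begin{definition}
A \textbf{modification} $\pi:X\to(\C^2,0)$ is a finite composition of point blow-ups over the origin, and the points of $\pi^{-1}(0)$ are \textbf{infinitely near points}. A \textbf{rigidification} of $f$ consists of a modification $\pi$ and a point $p\in\pi^{-1}(0)$ such that the lift $\hat f=\pi^{-1}\circ f\circ\pi$ is holomorphic at $p$, fixes $p$, and is rigid there.
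\end{definition}

Contracting rigid germs were classified by Favre \cite{Fav}. The following theorem, which is the main result of \cite{Rug}, makes rigid germs the birational models of all dominant germs.

\begin{theorem}[Favre--Jonsson, Ruggiero]\label{thm:main}
A dominant holomorphic germ $f:(\C^2,0)\to(\C^2,0)$ always has a rigidification.
\end{theorem}

Favre and Jonsson \cite[Theorem C]{FJ07} proved this when $df_0$ is nilpotent, and Ruggiero \cite{Rug} extended their argument to the remaining germs. That proof starts from the structure theory of the valuative tree \cite{FJ04} and the monomialization of maps between surfaces. It shows that $f$ induces a regular map of the tree, and obtains an \emph{eigenvaluation} from a fixed point theorem. It then builds a basin of attraction for each of five types of eigenvaluation, and converts the basin into an infinitely near point. Jonsson \cite[Section 8]{Jon} later simplified the proof of the main application, which concerns attraction rates. His argument also takes place on the tree, and the developments in \cite{GR14,GR21,Abb,Shi} use the tree or analogous spaces of valuations. The introduction of \cite{FJ07} mentions the alternative of an inductive procedure, as in the resolution of curves, and judges it hard to carry out.

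We give such a procedure. Suppose that $\hat f$ contracts an exceptional curve $\{x=0\}$ to one of its own free points $p=\{x=y=0\}$, possibly a point of indeterminacy. Let $\nu_t$ be the monomial valuation with $\nu_t(x)=1$ and $\nu_t(y)=t$, and look for the first $t\in(0,1]$ such that
\[
\nu_t(y\circ \hat f)=t\,\nu_t(x\circ \hat f).
\]
Either a monomial change of coordinates now makes $f$ rigid, or the same situation recurs at a higher point. If it recurs forever, the embedded resolution of a single curve shows that $\hat f$ is rigid at one of the points we have passed. No space of valuations appears, and the three kinds of ends of the valuative tree never have to be constructed. The proof also makes no distinction according to the eigenvalues of $df_0$.

Several ideas come from earlier work. The search for a valuation that $f$ preserves up to a scalar is the central idea of \cite{FJ07}. The choice of a non-critical fixed point on an invariant exceptional curve, and the recourse to the arithmetic of quadratic irrationals, go back to \cite[Section 5]{FJ07}. Letting the scalar act on the value group is Jonsson's device \cite[Section 8]{Jon}, and the action of units on cones is familiar from cusp singularities (see the appendix of \cite{GR21}). Lemma~\ref{lem:values} is a special case of the known description of quasimonomial valuations by key polynomials \cite{Mac,FJ04}. Whatever we need of these ideas is proved below. What we believe to be new is the inductive step (Proposition~\ref{prop:step}) and the argument that ends the induction (Lemma~\ref{lem:holomorphic} and the proof of Theorem~\ref{thm:main}).

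There are three sections. The first sets up coordinates and monomial valuations, and states the classical results we use. The second gives two criteria for rigidity. The third describes the algorithm, proves Theorem~\ref{thm:main}, and closes with an example.

\section{Charts and Valuations}

\subsection*{Charts}

Fix a dominant germ $f$. Let $\cO=\C\{z,w\}$, with maximal ideal $\fm$ and fraction field $K$. By dominance, $f^*h=h\circ f$ defines an endomorphism of the field $K$. For an infinitely near point $p$ (we allow $p=0$), let $\cO_p$ be the ring of holomorphic germs at $p$ and $K_p$ its fraction field. We omit $\pi^*$ from the notation, so that $\cO\subset\cO_p$ and $K\subset K_p$. We write $h\sim h'$ at $p$ if $h/h'$ is a unit of $\cO_p$. Monomials have exponents in $\N=\{0,1,\dots\}$, and Laurent monomials have exponents in $\Z$.

\begin{definition}
A \textbf{chart} is a pair $(x,y)$ of elements of $\C(z,w)$ obtained from $(z,w)$ by finitely many operations
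\[
(x,y)\mapsto(y,x),\qquad (x,y)\mapsto(x,\,y/x-\theta)\quad(\theta\in\C).
\]
\end{definition}

A chart is a system of local coordinates at an infinitely near point $p$. The second operation blows up $p$ and selects the point $y/x=\theta$ of the new exceptional curve. We record three facts. The first two follow by induction on the number of operations, and the third is the Euclidean algorithm.

\begin{enumerate}[(C1)]
\item The coordinates of every earlier chart, in particular $z$ and $w$, are polynomials in $x,y$ without constant term.
\item After at least one blow-up, the ideal $\fm\cO_p$ is generated by an element $\ell\in\{z,w\}$, and $\ell\sim x^iy^j$ for some $i,j$.
\item Let $\xi,\eta$ be a basis of the group of Laurent monomials in $x,y$. If $x$ and $y$ are monomials in $\xi,\eta$, then $(\xi,\eta)$ is a chart, obtained from $(x,y)$ by operations with $\theta=0$.
\end{enumerate}

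\begin{lemma}\label{lem:lift}
Let $(x,y)$ be a chart at $p$. If $f^*x$ and $f^*y$ lie in the maximal ideal of $\cO_p$, then $\hat f$ is holomorphic at $p$, fixes $p$, and is given in this chart by $(f^*x,f^*y)$.
\end{lemma}

\begin{proof}
Write $z=P(x,y)$ and $w=Q(x,y)$ with $P,Q$ polynomials. Applying $f^*$ to these identities shows that $g=(f^*x,f^*y)$ satisfies $\pi\circ g=f\circ\pi$.
\end{proof}

\subsection*{Monomial valuations}

Let $(x,y)$ be a chart at $p$. Choose non-negative weights $\nu(x),\nu(y)$, either in $\R$ or in $\Z^2$ with the lexicographic order. They define a \textbf{monomial valuation} $\nu$ of $K_p$, by
\[
\nu\Big(\sum a_{ij}x^iy^j\Big)=\min\{i\nu(x)+j\nu(y)\ :\ a_{ij}\ne0\}.
\]
We denote by $\nu_t$ the one with weights $1$ and $t$. Thus $\nu_0=\ord_x$ is the order along $\{x=0\}$, and $\nu_1=\mult_p$ is the multiplicity at $p$.

Among the monomials of a non-zero $h\in\cO_p$, only finitely many are minimal for divisibility, say $\mu_0,\dots,\mu_r$. Grouping terms gives
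\begin{equation}\label{eq:finite}
h=\mu_0u_0+\dots+\mu_ru_r\quad\text{with units } u_i\in\cO_p,\qquad \nu(h)=\min_i\nu(\mu_i).
\end{equation}
Hence, for $h\in K_p^*$, the function $t\mapsto\nu_t(h)$ is continuous on $[0,1]$, and near an irrational $t$ it is affine with integer coefficients.

\begin{lemma}\label{lem:subst}
Let $\nu$ be a monomial valuation in a chart $(x,y)$, with $\nu(f^*x)>0$ and $\nu(f^*y)>0$. If $h=\sum a_{ij}x^iy^j$ is a non-zero polynomial, then
\[
\nu(f^*h)\ \ge\ \min\{i\nu(f^*x)+j\nu(f^*y)\ :\ a_{ij}\ne0\},
\]
with equality if the minimum is attained only once. For real weights, the same holds for every non-zero $h\in\cO$.
\end{lemma}

\begin{proof}
For polynomials this is the ultrametric inequality. In particular $\nu(f^*z)$ and $\nu(f^*w)$ are positive, by (C1). Given $h\in\cO$, write $h=h_0+h_1$ with $h_0\in\C[z,w]\subset\C[x,y]$ and $h_1\in\fm^L$. As $L\to\infty$, both $\mult_p h_1$ and $\nu(f^*h_1)$ tend to infinity. So for large $L$ the statement for $h_0$ implies the one for $h$.
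\end{proof}

\subsection*{Classical results}

We use the following three facts.

\medskip\noindent\textbf{Embedded resolution} (see \cite[Chapter 3]{Wall}). \emph{Let $D$ be a curve germ in $(\C^2,0)$, and let $p_1,p_2,\dots$ be infinitely near points, each obtained from the preceding one by at least one blow-up. For all large $N$, the reduced total transform of $D$ has normal crossings at $p_N$.}

\medskip\noindent\textbf{Pell's equation} (see \cite[Section 17.5]{IR}). \emph{If the integer $\Delta>0$ is not a square, then $r^2-\Delta s^2=1$ has a solution in positive integers.} Consequently, if $\lambda$ is a real algebraic integer of degree two, there is $\varepsilon>1$ in $\Z[\lambda]$ whose conjugate is $\varepsilon^{-1}\in\Z[\lambda]$. Indeed, take $\varepsilon=r+s\sqrt\Delta$, where $\Delta$ is the discriminant of $\lambda$.

\medskip\noindent\textbf{Fixed points of rational maps} (see \cite[Section 12]{Mil}). \emph{A non-constant rational map $R$ of $\mathbb P^1$ has a non-critical fixed point.} To see this, assume $R\neq\mathrm{id}$ and conjugate so that $R(\infty)\neq\infty$. The residues of $d\zeta/(\zeta-R(\zeta))$ at the fixed points then add up to $1$. If all of them were critical, there would be $\deg R+1\ge2$ fixed points, each with residue $1$.

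\section{Rigid Germs}

Every rigid germ that we construct has one of the following two forms.

\begin{lemma}\label{lem:rigid}
Let $g=(g_1,g_2)$ be a dominant germ, written in local coordinates $(x,y)$. Then $g$ is rigid in each of these cases:
\begin{enumerate}[(i)]
\item $g_1\sim x^ay^b$ and $g_2\sim x^cy^d$, with $ad\ne bc$;
\item $g_1\sim x^a$ with $a\ge1$, and $\cC(g)\subset\{x=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (ii), the curve $\{x=0\}$ is backward and forward invariant, and $\cC^\infty(g)$ is either empty or equal to it.

In case (i), the function $xy\,Jg/(g_1g_2)$ is holomorphic, with value $ad-bc$ at the origin. So $\cC(g)$ lies in the curve $\{xy=0\}$, which is backward and forward invariant. Thus $\cC^\infty(g)$ is a union of branches of this curve, and only the case of a single branch needs an argument. If $\cC^\infty(g)=\{x=0\}$, say, then backward invariance gives $b=0$. Hence $a\ge1$, and $\{x=0\}$ is forward invariant.
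\end{proof}

The next lemma reduces the construction of germs of the first form to a question about cones in a lattice.

\begin{lemma}\label{lem:cones}
Let $\nu$ be a monomial valuation in a chart $(x,y)$ at $p$, whose weights are positive and linearly independent over $\Z$. Let $\Gamma$ be the group they generate, and let $M$ be the endomorphism of $\Gamma$ with $M\nu(x)=\nu(f^*x)$ and $M\nu(y)=\nu(f^*y)$. Suppose that $M$ is injective. Suppose also that there are bases $(\alpha_n,\beta_n)$ of $\Gamma$, made of positive elements, such that the cones $\Sigma_n=\N\alpha_n+\N\beta_n$ satisfy:
\begin{enumerate}[(a)]
\item $M\Sigma_n\subset\Sigma_n$ for all $n$;
\item each positive element of $\Gamma$ lies in $\Sigma_n$ for all large $n$.
\end{enumerate}
Then $f$ has a rigidification.
\end{lemma}

\begin{proof}
The valuation $\nu$ identifies the group of Laurent monomials in $x,y$ with $\Gamma$. Let $\xi,\eta$ correspond to $\alpha_n,\beta_n$. By (b) and (C3), for large $n$ the pair $(\xi,\eta)$ is a chart at a point $q$ over $p$.

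Write a non-zero $h\in\cO_p$ as in \eqref{eq:finite}, with $\mu_0$ the monomial of least value. By (b), for large $n$ each $\mu_i/\mu_0$ with $i\ge1$ is a non-constant monomial in $\xi,\eta$. Then $h\sim\mu_0$ at $q$. Apply this to numerators and denominators of $f^*x$ and $f^*y$. We find that, for large $n$, the functions $f^*\xi$ and $f^*\eta$ are units at $q$ times the Laurent monomials of values $M\alpha_n$ and $M\beta_n$. By (a) these are monomials in $\xi,\eta$, and their exponent matrix has determinant $\det M\neq0$. Lemmas \ref{lem:lift} and \ref{lem:rigid}(i) now apply.
\end{proof}

\section{Rigidification}

The algorithm moves through charts of the following kind.

\begin{definition}
A chart $(x,y)$ at $p$ is \textbf{contracted} if $z$ generates $\fm\cO_p$, if $z\sim x^b$ for some $b\ge1$, and if $\ord_xf^*x>0$ and $\ord_xf^*y>0$.
\end{definition}

In such a chart the exceptional divisor is $\{x=0\}$, and $\hat f$ sends its generic point to $p$. We do not assume that $\hat f$ is holomorphic at $p$.

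\subsection*{Rational case}

\begin{lemma}\label{lem:blowup}
Let $(x,y)$ be a chart at $p$ with $0<\mult_pf^*x\le\mult_pf^*y$. Then either $f$ has a rigidification, or there is $\theta\in\C$ such that the chart $(x_1,y_1)=(x,y/x-\theta)$ satisfies $\ord_{x_1}f^*x_1>0$ and $\ord_{x_1}f^*y_1>0$. In the second case, $\theta\ne0$ if the two multiplicities are equal.
\end{lemma}

\begin{proof}
Let $E$ be the exceptional curve of the blow-up of $p$. The order along $E$ is $\mult_p$. So $f^*(y/x)$ restricts on $E$ to a rational function $R$ of the coordinate $y/x$, and $R\equiv0$ exactly when the two multiplicities differ. If $R$ is constant, its value is the required $\theta$.

Otherwise the multiplicities are equal, and $R$ has a non-critical fixed point $\theta$. Exchanging $x$ and $y$ if necessary, we may assume $\theta\neq\infty$. In the chart $(x_1,y_1)=(x,y/x-\theta)$, at a point $q$, take the lexicographic weights $\nu(x_1)=(1,0)$ and $\nu(y_1)=(0,1)$. The restriction of $f^*y_1$ to $E=\{x_1=0\}$ has a simple zero at $q$. Therefore
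\[
\nu(f^*x_1)=(c,e),\qquad \nu(f^*y_1)=(0,1),
\]
with $c=\mult_pf^*x\ge1$ and $e\in\Z$. Let $\ell\sim x_1^iy_1^j$ be as in (C2); here $i\ge1$ because $E$ is exceptional. Lemma~\ref{lem:subst} gives $\nu(f^*\ell/\ell)=i\,(c-1,e)$. Since $f^*\ell\in\fm$, the quotient $f^*\ell/\ell$ lies in $\cO_q$, and so $e\ge0$.

Now apply Lemma~\ref{lem:cones} with $\alpha_n=(1,-n)$ and $\beta_n=(0,1)$. Condition (b) is clear. Injectivity and condition (a) follow from
\[
M\alpha_n=c\,\alpha_n+\big(e+(c-1)n\big)\beta_n,\qquad M\beta_n=\beta_n.\qedhere
\]
\end{proof}

\subsection*{Irrational case}

Here the values of holomorphic functions provide one invariant cone, and Pell's equation produces the others from it.

\begin{lemma}\label{lem:values}
Let $(x,y)$ be a contracted chart at $p$, and let $t>0$ be irrational. There are $k\in\N$ and $\phi\in\cO$ such that $\nu_t(\phi)=k+t$ and
\[
\nu_t(h)\in\N+\N(k+t)\qquad\text{for every non-zero }h\in\cO.
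\]
\end{lemma}

\begin{proof}
Let $\phi$ be a reduced equation of the irreducible curve germ $\pi(\{y=0\})$. Then $\phi\sim x^ky$ at $p$, for some $k$. By unique factorization, it suffices to treat an irreducible $h\in\cO$ that is prime to $\phi$. Write $h=x^i\tilde h$ in $\cO_p$, with $x\nmid\tilde h$. If $\tilde h$ is a unit, then $\nu_t(h)=i$.

Otherwise $\tilde h$ defines the strict transform of $\{h=0\}$. Let $j$ be its intersection number with $\{x=0\}$ at $p$. We compute the intersection number of $h$ and $\phi$ at the origin in two ways, parametrizing first $\{y=0\}$ and then $\{\tilde h=0\}$:
\[
i+(\tilde h\cdot y)_p=(h\cdot\phi)_0=kj+(\tilde h\cdot y)_p .
\]
Thus $i=kj$. The monomial $y^j$ occurs in $\tilde h$, so the monomial $x^{i'}y^{j'}$ of least value in $\tilde h$ has $j'\le j$. Hence $\nu_t(h)=\big(i'+k(j-j')\big)+j'(k+t)$ has the required form.
\end{proof}

\begin{lemma}\label{lem:irrational}
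Let $(x,y)$ be a contracted chart. Suppose that $\nu_t(f^*x)=\lambda$ and $\nu_t(f^*y)=\lambda t$, where $t$ and $\lambda$ are positive and irrational. Then $f$ has a rigidification.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:cones} to $\nu_t$. Here $\Gamma=\Z+\Z t$, and $M$ is multiplication by $\lambda$. Take $k$ and $\phi$ from Lemma~\ref{lem:values}, and put $\tau=k+t$ and $\Sigma=\N+\N\tau$. By Lemma~\ref{lem:subst}, $\nu_t(f^*h)=\lambda\nu_t(h)$ for every non-zero $h\in\cO$. The choices $h=z$ and $h=\phi$ show that $b\lambda$ and $\lambda\tau$ lie in $\Sigma$. Since $\lambda\in\Gamma=\Z+\Z\tau$, we get
\[
\lambda=a_1+a_2\tau,\qquad\lambda\tau=a_3+a_4\tau\qquad\text{with all }a_i\in\N .
\]
So $\lambda\Sigma\subset\Sigma$. As $\lambda$ is irrational, it is an algebraic integer of degree two, and $a_2>0$. Denote conjugation in $\Q(\lambda)$ by a bar. The equation $a_2\tau^2+(a_1-a_4)\tau-a_3=0$ gives $\tau\bar\tau\le0$, and hence $\bar\tau<0$.

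By Pell's equation there is a unit $\varepsilon>1$ of $\Z[\lambda]$ with $\bar\varepsilon=\varepsilon^{-1}$. Then $\varepsilon\Gamma=\Gamma$, so $(\varepsilon^{-n},\varepsilon^{-n}\tau)$ is a basis of $\Gamma$. The cones $\Sigma_n=\varepsilon^{-n}\Sigma$ satisfy (a), because $\Sigma$ does. To check (b), let $\gamma\in\Gamma$ be positive and write $\varepsilon^n\gamma=P_n+Q_n\tau$ with $P_n,Q_n\in\Z$. Then
\[
P_n+Q_n\tau\to+\infty,\qquad P_n+Q_n\bar\tau=\varepsilon^{-n}\bar\gamma\to0 .
\]
Since $\bar\tau<0<\tau$, both $Q_n$ and $P_n$ tend to $+\infty$. So $\gamma\in\Sigma_n$ for all large $n$.
\end{proof}

\subsection*{The inductive step}

\begin{proposition}\label{prop:step}
Let $(x,y)$ be a contracted chart. Then either $f$ has a rigidification, or there is a contracted chart $(x_1,y_1)$, obtained from $(x,y)$ by at least one blow-up, such that
\begin{equation}\label{eq:step}
y_1=y^n/x^m-\theta,\qquad x=x_1^n(y_1+\theta)^r ,
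\end{equation}
where $m,n\ge1$ and $r\ge0$ are integers, $\theta\in\C$, and $r=0$ if $\theta=0$.
\end{proposition}

\begin{proof}
The functions $A(s)=\nu_s(f^*x)$ and $B(s)=\nu_s(f^*y)$ are continuous on $[0,1]$ and positive at $0$. Let $t$ be the least $s\in[0,1]$ with $A(s)\le0$ or $B(s)\le sA(s)$, and let $t=1$ if there is no such $s$. Then $t>0$.

For $s<t$ both $A(s)$ and $B(s)$ are positive, so Lemma~\ref{lem:subst} gives $\nu_s(f^*z)=bA(s)$. By continuity this also holds for $s=t$. But $\nu_t(f^*z)>0$, since $f^*z\in\fm$ is divisible by $x$. Hence $A(t)>0$, and
\[
\text{either}\quad B(t)=tA(t),\qquad\text{or}\quad t=1\ \text{ and }\ B(1)>A(1).
\]

Suppose that $t$ is irrational. Near $t$, the functions $A$ and $B$ are affine with integer coefficients. If $A(t)$ were rational, then $A$ would be constant near $t$, and $B(t)=tA(t)$ would force $B(s)=sA(s)$ near $t$. This contradicts the minimality of $t$. So Lemma~\ref{lem:irrational} applies, with $\lambda=A(t)$.

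Suppose now that $t=m/n$ in lowest terms. The Euclidean algorithm on $(n,m)$ gives a chart $(\xi,\eta)$, at a point $q$, in which $x$ and $y$ are monomials of degrees $n$ and $m$. Then $\mult_q=n\nu_t$. The quotient $\eta/\xi$ generates the group of Laurent monomials of degree zero, so we can order $\xi,\eta$ so that $\eta/\xi=y^n/x^m$. For $t=1$ this chart is $(x,y)$ itself.

If $B(t)=tA(t)$, the identity $\mult_qf^*h=A(t)\mult_qh$ holds for $h=x$ and $h=y$, and hence for all Laurent monomials. So $\mult_qf^*\xi=\mult_qf^*\eta>0$. In the remaining case $(\xi,\eta)=(x,y)$ and $0<\mult_qf^*\xi<\mult_qf^*\eta$. In both cases Lemma~\ref{lem:blowup} gives either a rigidification or a chart $(x_1,y_1)=(\xi,\eta/\xi-\theta)$ with $\ord_{x_1}f^*x_1>0$ and $\ord_{x_1}f^*y_1>0$.

Writing $x=\xi^{n-r}\eta^r$, we obtain \eqref{eq:step}. The value $\theta=0$ can occur only when $B(t)>tA(t)$, and then $x=\xi$ and $r=0$. Thus $x\sim x_1^n$ in all cases, and the new chart is contracted.
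\end{proof}

\subsection*{General result}

Order the coordinates so that $\mult_0f^*z\le\mult_0f^*w$, and put $(x_0,y_0)=(z,w)$. Lemma~\ref{lem:blowup} gives either a rigidification or a contracted chart $(x_1,y_1)=(z,w/z-\theta)$. Note that \eqref{eq:step} holds for this first step, with $m=n=1$ and $r=0$. We then apply Proposition~\ref{prop:step} repeatedly.

If the process stops, $f$ has a rigidification. So from now on we assume that it yields contracted charts $(x_N,y_N)$ at points $p_N$ for all $N\ge1$, each related to the preceding one by \eqref{eq:step}.

\begin{lemma}\label{lem:holomorphic}
Let $N\geq1$, and suppose that $f^*z$ is a unit times a power of $x_N$ at $p_N$. Then $\hat f$ is holomorphic at $p_N$ and fixes it, and $x_N\circ\hat f\sim x_N^a$ for some $a\ge1$.
\end{lemma}

\begin{proof}
Put $x=x_N$ and $p=p_N$. By (C1) and Lemma~\ref{lem:subst}, the functions $f^*x_i$ and $f^*y_i$ have positive order along $\{x=0\}$ for all $i\le N$. We show by induction on $i\le N$ that, at $p$,
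\[
f^*x_i\sim x^{a_i}\ \text{ for some }a_i\ge1,\qquad f^*y_i\in x\cO_p .
\]
For $i=0$ this follows from the hypothesis and from $f^*w\in\fm$. Assume it for some $i<N$. By \eqref{eq:step},
\[
f^*y_{i+1}=(f^*y_i)^n/(f^*x_i)^m-\theta
\]
has no pole outside $\{x=0\}$. It has positive order along this curve, so it lies in $x\cO_p$. Therefore $(f^*y_{i+1}+\theta)^r$ is a unit, and \eqref{eq:step} gives $(f^*x_{i+1})^n\sim x^{a_i}$. By unique factorization, $f^*x_{i+1}$ is a unit times a positive power of $x$. This completes the induction, and the case $i=N$ allows us to apply Lemma~\ref{lem:lift}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider the curve $D=\{f^*z\cdot Jf=0\}$.

\smallskip
\emph{Case 1: the strict transform of $D$ misses some $p_N$, with $N\ge1$.} At this point $f^*z$ and $Jf$ are units times powers of $x_N$, so Lemma~\ref{lem:holomorphic} applies. The chain rule for $\pi\circ\hat f=f\circ\pi$ shows that $J\hat f$ divides the Jacobian of $f\circ\pi$, which vanishes only on $\{x_N=0\}$. Hence $\hat f$ is rigid, by Lemma~\ref{lem:rigid}(ii).

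\smallskip
\emph{Case 2: the strict transform of $D$ contains every $p_N$.} Since $D$ has finitely many branches, the same is true of one branch $C$, with reduced equation $\psi$. By embedded resolution, there is $N\ge1$ such that the total transform of $\{\psi\cdot f^*\psi\cdot f^*z=0\}$ has normal crossings at $p=p_N$. Its two branches at $p$ must be $\{x=0\}$, where $x=x_N$, and the strict transform of $C$. So there are local coordinates $(x,\eta)$ at $p$ with
\[
z\sim x^b,\qquad \psi=x^k\eta,\qquad f^*z\sim x^\alpha\eta^\beta,\qquad f^*\psi\sim x^\gamma\eta^\delta,
\]
and $\alpha\ge1$. We claim that $\beta=0$ and $\delta\ge1$.

For $N'>N$, the point $p_{N'}$ is obtained from $p$ by $j\ge N'-N$ blow-ups at points of the strict transform of $\{\eta=0\}$. So $(x,\eta/x^j)$ are local coordinates at $p_{N'}$, and $x':=x_{N'}\sim x$ there. In particular $z\sim (x')^b$, and $(x')^j$ divides $\psi$. Let $\nu=\ord_{x'}$, so that $\nu(x)=1$ and $\nu(\eta)=j$. The chart at $p_{N'}$ is contracted, so Lemma~\ref{lem:subst} gives
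\[
\alpha+j\beta=\nu(f^*z)=b\,\nu(f^*x'),\qquad \gamma+j\delta=\nu(f^*\psi)\ge j\,\nu(f^*x').
\]
Thus $b(\gamma+j\delta)\ge j(\alpha+j\beta)$ for arbitrarily large $j$. This forces $\beta=0$ and $b\delta\ge\alpha>0$, as claimed.

Since $\beta=0$, Lemma~\ref{lem:holomorphic} shows that $\hat f$ is holomorphic at $p$ and fixes $p$, and that $x\circ\hat f\sim x^a$ with $a\ge1$. Composing $\psi=x^k\eta$ with $\hat f$, we get $\eta\circ\hat f\sim x^{\gamma-ak}\eta^\delta$. As $a\delta\neq0$, the germ $\hat f$ is rigid by Lemma~\ref{lem:rigid}(i).
\end{proof}

\subsection*{Some remarks and examples}

\begin{remark}
The proof gives slightly more than Theorem~\ref{thm:main}: the rigidification always has one of the two forms of Lemma~\ref{lem:rigid}. In the language of \cite{FJ07,Rug}, the algorithm stops in Lemma~\ref{lem:blowup} at a divisorial eigenvaluation, and in Lemma~\ref{lem:irrational} at an irrational one. An infinite run corresponds to an end of the valuative tree. We have not addressed the other results of \cite{Rug}, on uniqueness and on normal forms.
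\end{remark}

\begin{example}
Let $f(z,w)=(w^2+z^3,z^3)$. This germ is not rigid, because the preimage of the critical line $\{z=0\}$ is a cusp. The first contracted chart is $(x,y)=(z,w/z)$, where
\[
f^*x=x^2(y^2+x),\qquad f^*y=\frac{x}{y^2+x}.
\]
The lift is indeterminate at $x=y=0$. For $s\le1/2$ we have $A(s)=2+2s$ and $B(s)=1-2s$, so $t=\sqrt{3/2}-1$ and $\lambda=\sqrt6$. In Lemma~\ref{lem:irrational} we have $\phi=w$ and $\tau=\sqrt{3/2}$, and we can take $\varepsilon=5+2\sqrt6$. The cone $\Sigma_1$ is generated by $5-4\tau$ and $5\tau-6$, which are the values of $\xi=z^5/w^4$ and $\eta=w^5/z^6$. In this chart
\[
\hat f(\xi,\eta)=\big(\eta^2u^5,\ \xi^3u^{-6}\big),\qquad u=1+\xi^3\eta^2,
\]
which is rigid.
\end{example}

\end{document}
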